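\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\eps}{\epsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\tv}{\mathrm{d}_{\mathrm{TV}}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\pup}{p_{\mathrm{up}}}
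\newcommand{\plow}{p_{\mathrm{low}}}
\newcommand{\Scln}{S_{\mathrm{clean}}}

\title{A Short Proof of Outlier Removal for Learning with \\ Arbitrary Covariate Shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the outlier removal theorem on which Goel, Shetty, Stavropoulos and Vasilyan base their algorithms for PQ learning and tolerant TDS learning. Given samples from a reference distribution and an arbitrary test distribution, the theorem produces a selector that rarely rejects reference points and bounds the second moment of every low-degree polynomial on the accepted test points.

We give a short, self-contained proof of the full theorem. Our algorithm maintains one score function with values in $[0,2]$ and rejects a point when its score reaches $1$. The mean score grows quickly under the test distribution and slowly under the reference distribution, and this comparison bounds both the number of rounds and the rejection rate. There is no search for thresholds and no VC theory. The same argument covers the smooth and adversarial versions of the theorem.
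\end{abstract}

\section{Introduction}

A classifier trained on one distribution can fail on another, and without test labels a learner may have no safe option but to abstain. Two models make this precise.

\smallskip\noindent\textbf{PQ learning} \cite{GKKM20} lets the learner abstain on individual points. It must rarely err on the test points it accepts, and rarely abstain under the training distribution.

\smallskip\noindent\textbf{Tolerant TDS learning} \cite{KSV24a,GSSV24} lets the learner reject the whole test distribution, unless the test marginal is close to the training marginal in total variation distance.

\smallskip
Goel, Shetty, Stavropoulos and Vasilyan \cite{GSSV24} obtained efficient learners in both models from one main theorem on outlier removal (their Theorem~3.1). It constructs a selector $g$ such that a polynomial with small second moment under the training marginal also has small second moment on the selected part of the test marginal. Their proof takes up two appendices. Much of it is spent choosing a rejection threshold in each round and showing that the resulting intersection of threshold rules generalizes.

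\subsection{Our results}

We prove this theorem with a simpler algorithm and a one-page analysis (Theorem~\ref{thm:main}), together with a standard covariance estimate that we also prove (Lemma~\ref{lem:white}). The hypotheses, the rejection rate and the form of the run-time bound are unchanged. The moment bound improves from $200/\alpha$ to $12/\alpha$, and the strengthening for smooth distributions \cite[Remark~3.3]{GSSV24} comes out of the same line of the proof. Table~\ref{tab:compare} compares the two arguments.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
Step & \cite{GSSV24} & This paper\\
\midrule
Update & search for a threshold by comparing tails & add a square to the score\\
Progress in a round & integration of tail bounds & linearity of expectation\\
Number of rounds & decay of a trace potential & the score is at most $2$\\
Rejection rate & accounting for each threshold region & Markov's inequality for the score\\
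Generalization & VC bounds for events and filtered moments & Hoeffding's inequality\\
Selector & intersection of many threshold rules & one ellipsoid in feature space\\
\bottomrule
\end{tabular}
\caption{The two proofs of the outlier removal theorem. Both begin by estimating the moment matrix of the reference distribution.}
\label{tab:compare}
\end{table}

\paragraph{Applications.} We also recover the version for adversarially corrupted datasets \cite[Theorem~E.1]{GSSV24} in Theorem~\ref{thm:adv}. For completeness, Sections~\ref{sec:pq} and~\ref{sec:tds} include the short deductions of the general PQ and tolerant TDS learning theorems. Those two deductions are due to \cite{GSSV24}.

\subsection{Our Techniques}

After a linear change of coordinates on the monomials, every direction has second moment at most $1$ under the reference distribution $\D$. Suppose that some direction has second moment above $4/\alpha$ on the currently accepted part of the test distribution $\D'$. We add $\rho$ times the squared projection on this direction to the score of each accepted point, for a small fixed $\rho$. The mean score rises by at least $4\rho/\alpha$ under $\D'$, and by at most $\rho$ under $\D$.

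The score is bounded, so it cannot rise for long, and the process stops. For the same reason, the gap between its two means is at most $2\,\tv(\D,\D')$. Its mean under $\D$ is therefore at most about $\alpha\,\tv(\D,\D')$, and Markov's inequality turns this into the rejection rate. Since the number of rounds is bounded in advance, each round can use fresh samples, and no uniform convergence over selectors is needed.

\subsection{Related work}

\noindent\textbf{Polynomial Filtering.} The procedure of \cite{GSSV24} builds on \cite{DKS18}. We keep their outline: normalize the monomials, discard points of very large norm, and repeatedly examine a top eigenvector. Later filters control other test functions, namely nonnegative polynomials \cite{KSV24b}, polynomials of small $\mathcal L_1$ norm \cite{KSTV25}, and polynomials multiplied by a classifier or a weight \cite{CGKSV26,KSTV26}. They too remove, in each round, the points that exceed a threshold. The closest of these to our setting is \cite{CGKSV26}, which outputs a selector. It finds its thresholds by comparing empirical tails and returns the intersection of the resulting rules.

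\smallskip\noindent\textbf{Soft Filtering and Potentials.} Penalizing a point in proportion to its squared projection is the idea behind the randomized and reweighting filters of robust statistics \cite{DK19,HLZ20}. Our update is an additive version of theirs with a hard cutoff. Streaming filters \cite{DKPP23} store their rules succinctly and apply them to new samples. Truncated quadratic forms appear in the duality argument of \cite{DKP20}, and accumulating a score while freezing points that pass a cutoff is reminiscent of the proof of the hard-core lemma \cite{Imp95}. Our contribution is to let one bounded score define the selector, bound the number of rounds and witness the total variation distance.

\section{Preliminaries}

\noindent\textbf{Notation.} Let $\X\subseteq\R^d$ and $k\ge1$. The vector $\x^{\otimes k}\in\R^m$ lists the monomials of degree at most $k$, so $m=\binom{d+k}{k}\le 2(kd)^k$. A \emph{degree-$k$ polynomial} has degree at most $k$, and we identify it with its coefficient vector. We write $\|\cdot\|$ for the Euclidean and operator norms, and $\E_S$ for the average over a multiset $S$. Failure probabilities satisfy $\delta\le1/2$ without loss of generality. As in \cite{GSSV24}, algorithms use real arithmetic, including eigendecompositions of symmetric matrices.

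We use Hoeffding's inequality: the mean of $n$ i.i.d.\ variables in an interval of length $R$ exceeds its expectation by $u$ or more with probability at most $e^{-2nu^2/R^2}$, and likewise for the lower tail. We also use that $\E_{Q}[s]\le\E_{P}[s]+2\,\tv(P,Q)$ whenever $0\le s\le2$.

\smallskip\noindent\textbf{Properties of Distributions.} Following \cite{GSSV24}, a distribution $\D$ whose degree-$k$ polynomials have finite second moments is \emph{$k$-tame} if
\[
\pr_\D[p^2>B]\le \exp(-cB^{1/(2k)})
\]
for all $B>e^{2k}$ and all degree-$k$ polynomials $p$ with $\E_\D[p^2]\le1$. Here $c>0$ is an absolute constant. Tameness is used only for the following normalization, proved in Appendix~\ref{app:tools}.

\begin{lemma}[Normalization]\label{lem:white}
Given sample access to a $k$-tame distribution $\D$, one can compute in time $\poly((kd)^k\log\frac1\delta)$ a set $V\subseteq\X$ and a map $\phi:\X\to\R^m$, both evaluable in time $\poly(m)$, such that with probability at least $1-\delta/2$:
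\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $\pr_\D[\x\in V]=1$ and $\E_\D[\phi\phi^\top]\preceq I$;
\item every degree-$k$ polynomial $p$ equals $\w\cdot\phi$ on $V$, for some $\w$ with $\|\w\|^2\le2\,\E_\D[p^2]$.
\end{enumerate}
\end{lemma}

\section{Outlier Removal Procedure}\label{sec:main}

\begin{theorem}[Outlier Removal]\label{thm:main}
Let $\D$ be a $k$-tame distribution and $\D'$ an arbitrary distribution over $\X$, and let $\eps,\delta\in(0,1)$ and $\alpha\in(0,1]$. Given sample access to $\D$ and $\D'$, Algorithm~\ref{alg:main} runs in time $\poly(\frac1\eps(kd)^k\log\frac1\delta)$ and outputs a description of a function $g:\X\to\{0,1\}$ that can be evaluated within the same time bound. With probability at least $1-\delta$, both of the following hold.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $\E_{\D'}[p^2g]\le\frac{12}{\alpha}\,\E_\D[p^2]$ for every degree-$k$ polynomial $p$.
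\item $\pr_\D[g=0]\le\alpha\,\tv(\D,\D')+\frac\eps2$. More generally,
\[
\pr_\D[g=0]\le\alpha\,\tv(\D'',\D')+\frac\eps2
\]
for every distribution $\D''$ with $\D''\le\frac2\alpha\D$ as measures.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:variants}
Part (b) gives $\pr_{\D'}[g=0]\le(1+\alpha)\,\tv(\D,\D')+\eps/2$. It also contains \cite[Remark~3.3]{GSSV24}, which assumes $\D''\le\D/\sigma$ with $\sigma>\alpha/2$ (so $\sigma\le1$) and has $\alpha/\sigma$ in place of $\alpha$.
\end{remark}

\begin{algorithm}[ht]
\caption{Outlier Removal by Accumulating a Score}\label{alg:main}
\KwIn{Sample access to $\D$ and $\D'$, and parameters $k,\eps,\alpha,\delta$}
\KwOut{A selector $g:\X\to\{0,1\}$}
Let $\rho=\frac{\eps}{4m}$, $\;T=\lceil1/\rho\rceil$ and $n=\lceil 2m^2\rho^{-2}\ln(4m^2T/\delta)\rceil$.\\
Compute $V$ and $\phi$ by Lemma~\ref{lem:white}.\\
Let $s_0=\min\{1,\rho\|\phi\|^2\}$ on $V$, and $s_0=1$ outside $V$.\\
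\For{$t=0,1,\dots,T-1$}{
Let $g_t=\ind\{s_t<1\}$.\\
Let $\widehat\Sigma_t$ be the average of $g_t\,\phi\phi^\top$ over $n$ fresh samples from $\D'$.\\
\lIf{$\|\widehat\Sigma_t\|\le\frac4\alpha+1$}{\Return $g=g_t$}
Let $\vv_t$ be a unit top eigenvector of $\widehat\Sigma_t$, and let $s_{t+1}=s_t+\rho\,g_t\,(\vv_t\cdot\phi)^2$.
}
\Return $g\equiv0$.
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The functions $s_t$ and $g_t$ are evaluated from $V$, $\phi$ and $\vv_0,\dots,\vv_{t-1}$ by following the recursion, so the time bounds are immediate. Assume that the conclusions of Lemma~\ref{lem:white} hold.

\smallskip\noindent\textbf{Boundedness.} Scores never decrease, so $g_t\le g_0$. Hence $g_t(\x)=1$ implies $\x\in V$ and $\rho\|\phi(\x)\|^2<1$. Every nonzero increment is thus less than $1$ and is added to a score less than $1$, which gives
\begin{equation}\label{eq:range}
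0\le s_t\le2 .
\end{equation}
Also, the entries of $g_t\phi\phi^\top$ lie in $[-1/\rho,1/\rho]$. Let $\Sigma_t=\E_{\D'}[g_t\phi\phi^\top]$. The function $g_t$ is fixed before the samples of round $t$ are drawn. By Hoeffding's inequality, a given entry of $\widehat\Sigma_t-\Sigma_t$ therefore exceeds $1/m$ in absolute value with probability at most $2e^{-n\rho^2/(2m^2)}\le\delta/(2m^2T)$. Except with probability $\delta/2$, we then have $\|\widehat\Sigma_t-\Sigma_t\|\le1$ in every round. Assume this too. The rest of the proof is deterministic.

\smallskip\noindent\textbf{Growth of the score.} An update raises the mean score under $\D'$ by $\rho\,\vv_t^\top\Sigma_t\vv_t\ge4\rho/\alpha$. By Lemma~\ref{lem:white}(i), it raises the mean score under $\D$ by at most $\rho\,\E_\D[(\vv_t\cdot\phi)^2]\le\rho$, and initially $\E_\D[s_0]\le\rho\,\E_\D\|\phi\|^2\le\rho m$. So after $t$ updates,
\begin{equation}\label{eq:growth}
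\E_{\D'}[s_t]\ge\frac4\alpha\,\rho t
\qquad\text{and}\qquad
\E_\D[s_t]\le\rho(m+t).
\end{equation}
The first inequality and \eqref{eq:range} give $t\le\alpha/(2\rho)<T$. The algorithm therefore returns from inside the loop. From now on, $t$ is the round in which it does so.

\smallskip\noindent\textbf{Part (a).} The stopping rule gives $\|\Sigma_t\|\le\frac4\alpha+2\le\frac6\alpha$. Since $g$ vanishes outside $V$, the vector $\w$ of Lemma~\ref{lem:white}(ii) satisfies
\[
\E_{\D'}[p^2g]=\w^\top\Sigma_t\w\le\frac6\alpha\|\w\|^2\le\frac{12}\alpha\,\E_\D[p^2].
\]

\noindent\textbf{Part (b).} Let $\D''\le\frac2\alpha\D$ (for example, $\D''=\D$) and let $\tau=\tv(\D'',\D')$. By \eqref{eq:range} and \eqref{eq:growth},
\[
\frac4\alpha\,\rho t\;\le\;\E_{\D'}[s_t]\;\le\;\E_{\D''}[s_t]+2\tau\;\le\;\frac2\alpha\,\rho(m+t)+2\tau .
\]
Hence $\rho t\le\rho m+\alpha\tau$, and Markov's inequality gives
\[
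\pr_\D[g=0]=\pr_\D[s_t\ge1]\le\rho(m+t)\le\alpha\tau+2\rho m=\alpha\tau+\frac\eps2. \qedhere
\]
\end{proof}

\begin{remark}
On $V$, the score $s_t$ agrees with $\phi^\top A_t\phi$, where $A_t=\rho(I+\sum_{i<t}\vv_i\vv_i^\top)$, until both reach $1$. Neither decreases afterwards. So the selector accepts exactly those $\x\in V$ that satisfy the single inequality $\phi(\x)^\top A_t\phi(\x)<1$.
\end{remark}

\section{Selective Classification with Arbitrary Covariate Shift}\label{sec:pq}

\subsection{PQ Setting}

Let $\D^{\mathrm{train}}$ and $\D^{\mathrm{test}}$ be distributions over $\X\times\{\pm1\}$ with marginals $\D$ and $\D'$. The learner has labeled samples from the first and unlabeled samples from the second. For a class $\F$ of $\{\pm1\}$-valued functions, let $\lambda$ be the minimum over $f\in\F$ of the sum of the training and test errors of $f$.

\begin{definition}[\cite{GSSV24}]
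The pair $(\D,\F)$ is \emph{$(\gamma,\delta,k,m_0)$-reasonable} if $\D$ is $k$-tame and the following hold for some given $B$, where $\mathcal P$ is the set of degree-$k$ polynomials with coefficients in $[-B,B]$.
\begin{enumerate}
\item Each $f\in\F$ has $\plow,\pup\in\mathcal P$ with $\plow\le f\le\pup$ on $\X$ and $\E_\D[(\pup-\plow)^2]\le\gamma$.
\item Given at least $m_0$ samples from any labeled distribution with marginal $\D$, with probability at least $1-\delta$ the empirical and true squared losses of all $p\in\mathcal P$ differ by at most $\gamma$.
\end{enumerate}
\end{definition}

Below, $C$ is a sufficiently large absolute constant.

\begin{corollary}[PQ Learning via Sandwiching \cite{GSSV24}]\label{cor:pq}
Let $\eps,\eta,\delta\in(0,1)$ and let $(\D,\F)$ be $(\frac{\eps\eta}C,\frac\delta C,k,m_0)$-reasonable. Using $m_0+\poly(\frac1\eta(kd)^k\log\frac1\delta)$ samples and time polynomial in this number, one can find $h$ and $g$ such that, with probability at least $1-\delta$,
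\[
\pr_{\D^{\mathrm{test}}}[h\ne y,\ g=1]\le O(\lambda/\eta)+\eps
\qquad\text{and}\qquad \pr_\D[g=0]\le\eta .
\]
\end{corollary}

\begin{proof}
Let $\hat p\in\mathcal P$ minimize the empirical squared loss on $m_0$ training samples, and let $h=\operatorname{sign}(\hat p)$. Let $f$ attain $\lambda$, with sandwiching polynomials $\plow,\pup$, and let $\gamma$ be the first parameter of the reasonable pair. Under $\D^{\mathrm{train}}$ we have, in turn,
\[
\E(y-\plow)^2\le8\lambda+2\gamma,\qquad
\E(y-\hat p)^2\le8\lambda+4\gamma,\qquad
\E(\plow-\hat p)^2\le32\lambda+12\gamma .
\]
Pointwise, $\ind\{h\ne f\}\le(f-\hat p)^2\le2(\pup-\plow)^2+2(\plow-\hat p)^2$. For the selector $g$ of Theorem~\ref{thm:main}, part (a) therefore gives
\begin{equation}\label{eq:transfer}
\pr_{\D^{\mathrm{test}}}[h\ne y,\ g=1]\le\lambda+\frac{12}\alpha\,(64\lambda+26\gamma).
\end{equation}
Apply the theorem with $\alpha\leftarrow\eta/2$, $\eps\leftarrow\eta$ and $\delta\leftarrow\delta/2$. Part (b) bounds the rejection rate by $\eta$.
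\end{proof}

\subsection{Adversarial Setting}

The proof of Theorem~\ref{thm:main} needs only two bounded statistics of the reference distribution. Both carry over to a clean sample, which gives the finite-dataset version of the theorem.

\begin{theorem}[Adversarial Outlier Removal]\label{thm:adv}
Let $\D$ be $k$-tame, let $\eps,\alpha\in(0,1]$, and let $N\ge C(\frac1\eps(kd)^k\log\frac1\delta)^C$. An adversary forms a multiset $S$ by replacing any $\tau N$ points of an i.i.d.\ sample $\Scln\sim\D^N$ with arbitrary points. Given $S$ and $N$ independent samples from $\D$, but not $\tau$, one can compute $S_{\mathrm{accept}}\subseteq S$ in time $\poly(N)$ such that with probability at least $1-\delta$:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $\frac1N\sum_{\x\in S_{\mathrm{accept}}}p(\x)^2\le\frac{24}\alpha\,\E_\D[p^2]$ for every degree-$k$ polynomial $p$;
\item at most $(\alpha\tau+\eps/2)N$ uncorrupted points are rejected.
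\end{enumerate}
\end{theorem}

\begin{proof}
Run Algorithm~\ref{alg:main} with parameters $\alpha/2$ and $\eps/2$, so that $\rho m=\eps/8$. Take $\D'$ to be uniform on $S$ and compute $\widehat\Sigma_t=\Sigma_t$ exactly. Accept the points of $S$ with $g=1$. Termination and part (a) follow as before.

The functions $\phi$, $s_0$ and $g_0$ do not depend on $\Scln$. By Lemma~\ref{lem:white}(i), $\E_\D[s_0]\le\rho m$ and $\E_\D[g_0\phi\phi^\top]\preceq I$. Apply Hoeffding's inequality to $s_0\in[0,1]$ with accuracy $\rho m$, and to the entries of $g_0\phi\phi^\top$ with accuracy $1/m$. Except with probability $\delta/2$,
\[
\E_{\Scln}[s_0]\le2\rho m\qquad\text{and}\qquad\E_{\Scln}[g_0\phi\phi^\top]\preceq2I .
\]
Since $g_t\le g_0$, it follows that $\E_{\Scln}[s_t]\le2\rho(m+t)$, whichever unit vectors $\vv_i$ the adversary causes to be chosen. In the final round,
\[
\frac8\alpha\,\rho t\le\E_S[s_t]\le\E_{\Scln}[s_t]+2\tau\le2\rho(m+t)+2\tau .
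\]
As $\alpha\le1$, this gives $3\rho t\le\rho m+\alpha\tau$. By Markov's inequality, the fraction of $\Scln$ on which $g=0$ is at most $2\rho(m+t)\le\frac83\rho m+\frac23\alpha\tau\le\frac\eps2+\alpha\tau$.
\end{proof}

\section{Tolerant TDS Learning}\label{sec:tds}

\begin{corollary}[Tolerant TDS Learning via Sandwiching \cite{GSSV24}]
Let $\eps,\theta,\delta\in(0,1)$ and let $(\D,\F)$ be $(\frac\eps C,\frac\delta C,k,m_0)$-reasonable. There is an algorithm running in time $\poly(\frac{m_0}\eps(kd)^k\log\frac1\delta)$ for which the following hold with probability at least $1-\delta$. If $\tv(\D,\D')\le\theta$, it accepts. If it accepts, it outputs a hypothesis with test error at most $O(\lambda)+2\theta+\eps$.
\end{corollary}

\begin{proof}
Take $h$ as in Corollary~\ref{cor:pq}, and take $g$ from Theorem~\ref{thm:main} with $\alpha\leftarrow1$, $\eps\leftarrow\eps/2$ and $\delta\leftarrow\delta/3$. Estimate $r=\pr_{\D'}[g=0]$ to within $\eps/8$ from fresh samples, and accept if the estimate is at most $2\theta+3\eps/8$. If $\tv(\D,\D')\le\theta$, then $r\le2\theta+\eps/4$ by Remark~\ref{rem:variants}, so the algorithm accepts. Upon acceptance $r\le2\theta+\eps/2$, and by \eqref{eq:transfer} the test error of $h$ is at most $r+O(\lambda+\eps/C)$.
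\end{proof}

\noindent\textbf{Limitations and Future Work.} We have not optimized the polynomial in the run-time. Our proof concerns second moments, and we make no claim about the $\mathcal L_1$-type guarantees of \cite{KSTV25,CGKSV26}. It would be interesting to see whether a single accumulated score simplifies those filters as well.

\appendix

\section{Additional Tools}\label{app:tools}

We prove Lemma~\ref{lem:white} by the standard median trick (see, e.g., \cite{HS16}), which \cite[Lemma~B.1]{GSSV24} also uses for this step.

\begin{proof}[Proof of Lemma~\ref{lem:white}]
By tameness, every degree-$k$ polynomial with $\E_\D[p^2]=1$ satisfies
\[
\E_\D[p^4]\le e^{4k}+\int_0^\infty2B\,e^{-cB^{1/(2k)}}\,dB=e^{4k}+(4k)!\,c^{-4k}=:K,
\]
and $K\le\poly(k^k)$. Let $M=\E_\D[\x^{\otimes k}(\x^{\otimes k})^\top]$. Almost surely, $\x\sim\D$ is a zero of all polynomials in $\ker M$, since it suffices to check this on a basis. Complete $\ker M$ to the space of all degree-$k$ polynomials by at most $m$ polynomials $r_1,r_2,\dots$ that are orthonormal under $\D$.

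Draw a batch of $b=\lceil1000Km^2\rceil$ samples, and let $G$ be the empirical Gram matrix of the $r_i$. Since $\E_\D[r_i^2r_j^2]\le K$, we have $\E\|G-I\|_F^2\le Km^2/b\le10^{-3}$. By Markov's inequality, $\|G-I\|\le0.1$ with probability at least $0.9$. In that case the empirical version $M'$ of $M$ is \emph{good}, meaning that $0.9M\preceq M'\preceq1.1M$.

Compute such matrices $M_1,\dots,M_\ell$ from $\ell=\lceil4\ln(2/\delta)\rceil$ independent batches. By Hoeffding's inequality, more than half of them are good with probability at least $1-\delta/2$. Choose $i$ such that $\frac9{11}M_j\preceq M_i\preceq\frac{11}9M_j$ for more than half of the indices $j$ (or any $i$ if there is none). When a majority is good, every good index qualifies, and every qualifying index satisfies these inequalities for some good $j$. So $\widehat M=1.4\,M_i$ satisfies
\[
M\preceq\widehat M\preceq2M .
\]

Let $W$ be the pseudoinverse of $\widehat M^{1/2}$, and put
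\[
V=\{\x\in\X:\x^{\otimes k}\in\operatorname{range}\widehat M\},\qquad \phi(\x)=W\x^{\otimes k}.
\]
Since $\ker\widehat M=\ker M$, we have $\pr_\D[\x\in V]=1$. Moreover, $\E_\D[\phi\phi^\top]=WMW\preceq W\widehat MW\preceq I$, which proves (i). For (ii), take $\w=\widehat M^{1/2}p$. The matrix $\widehat M^{1/2}W$ is the orthogonal projection onto the range of $\widehat M$, so $\w\cdot\phi=p$ on $V$. Finally, $\|\w\|^2=p^\top\widehat Mp\le2\,\E_\D[p^2]$.
\end{proof}

\end{document}
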